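\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Cone}{\operatorname{Cone}}

\title{Discrete Morse Theory and the Evasiveness of Ternary Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
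Karp's conjecture asserts that no nontrivial monotone property of graphs or directed graphs can be decided without examining, in the worst case, every possible edge. Kahn, Saks and Sturtevant proved it when the number of vertices is a prime power. We show that the corresponding statement for directed hypergraphs is false. For every sufficiently large prime $n$, some nontrivial, monotone and isomorphism-invariant property of ternary relations on $n$ points is not evasive. Consequently, on a large prime number of points, all such properties of $k$-ary relations are evasive if and only if $k\le 2$. The proof cancels the critical cells of graph connectivity along zigzags of matched cells, and then turns this cancellation into a decision tree.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a simple observation about graphs. Suppose that we must decide whether a hidden graph on $n$ vertices is connected by asking about one pair of vertices at a time. Once we have seen edges $xy$ and $xz$, there is no need to ask about $yz$. The graphs with and without this edge may therefore be matched with each other and treated as the same. Exploring from a root in this way produces an acyclic matching on the disconnected graphs which leaves $(n-1)!$ critical cells. These cells carry homology, and so every questioner is sometimes forced to ask about all pairs.

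One could try to alter the property by attaching new cells which cancel the critical ones. There are two difficulties. The new cells must be invariant under all permutations of the vertices, and the cancellation must be of the very special kind which a questioner can exploit. For graphs on a prime number of vertices the first difficulty is fatal. We show that both can be overcome when pairs are replaced by ordered triples.

A {\bf $k$-ary relation}, or directed $k$-uniform hypergraph, on an $n$-element set $V$ is a set of ordered $k$-tuples of distinct points. A {\bf property} is a family of such relations which is invariant under the symmetric group of $V$. It is {\em monotone} if it is closed under adding tuples, and {\em nontrivial} if it contains some but not all relations. It is {\bf evasive} if every decision tree which recognizes it reads, on some input, all $n(n-1)\cdots(n-k+1)$ tuples.

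\subsection*{Motivation and related work}

The conjecture of Aanderaa, Karp and Rosenberg \cite{rosenberg,kss} states that nontrivial monotone properties of graphs and of directed graphs are evasive. Kahn, Saks and Sturtevant \cite{kss} proved it for prime powers $n$, and Yao \cite{yao} proved its bipartite analogue. For other $n$ one has quadratic lower bounds \cite{rv,st}, and the conjecture is open; see \cite{sun} for a recent account. The same question for hypergraphs was taken up by Kulkarni, Qiao and Sun \cite{kqs} and by Black \cite{black}, who proved lower bounds of order $n^k$ for undirected $k$-uniform hypergraphs.

Evasiveness in every arity, directed or not, is predicted by the monotone form of a conjecture of Rivest and Vuillemin \cite{rv}, which assumes only a transitive group of symmetries. Oliver and Lutz \cite{lutz} found vertex-transitive complexes other than simplices which are acyclic or contractible, so the method of \cite{kss} cannot work for all groups. In those examples one is free to choose a convenient group action. Here the action is prescribed: it is that of the full symmetric group on triples.

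A related viewpoint is taken by Nanda \cite{nanda}. He treats the pairs of an acyclic matching \cite{forman} as arrows to be inverted, so that the critical cells are related by zigzags through matched cells, and he compresses any functor which inverts those arrows onto the critical cells. A monotone property is a functor from a Boolean lattice to $\{0<1\}$, and a decision tree which always omits a variable is a perfect acyclic matching inverted by this functor (compare \cite{formanev}). We use zigzags as a means of construction: by adding matched cells, we carry distant critical cells to one place, where they can be combined and cancelled. We need this with size estimates, so we prove what we use.

We borrow Oliver's method \cite{oliver} of making a complex acyclic with free orbits of cells, and the idea behind Welker's theorem \cite{welker} that barycentric subdivisions of collapsible complexes are not evasive.

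\subsection*{Main results and outline}

\begin{theorem}\label{thm:main}
For every sufficiently large prime $n$, there is a nontrivial monotone property of ternary relations on $n$ points which is not evasive.
\end{theorem}

By \cite{kss}, the arity cannot be lowered when $n$ is prime. We make no claim about graphs, directed graphs or undirected hypergraphs. Our decision tree is only shown to omit one variable, and we do not estimate how large $n$ must be.

Section \ref{sec:back} sets up matchings on cells lying over disconnected graphs. Section \ref{sec:cancel} shows that critical cells which cancel in homology can be cancelled by a short sequence of moves. In Section \ref{sec:sym} we build a symmetric complex to which this applies, and in Section \ref{sec:codes} we encode it by sets of triples. Section \ref{sec:tree} defines the property and gives its decision tree. Section \ref{sec:gen} treats all arities.

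\section{Matchings over disconnected graphs}\label{sec:back}

Throughout, $n$ is a large prime, $V=\F_n$, and $G$ is the symmetric group of $V$. A quantity is {\bf bounded} if it is $O(1)$ and {\bf short} if it is at most $\exp(O(n\log n))$. Polynomials in short quantities are short. Graphs are subsets of the set $E$ of unordered pairs of $V$, and $\K$ is the set of disconnected graphs. An {\em up-set} is a subset of $\K$ closed under adding edges within $\K$. A subset of $\K$ is {\em $e$-invariant} if it is closed under adding and removing the pair $e$.

\subsection{Cells and moves}

Fix an infinite supply of {\em labels}. A {\bf cell} is a pair $(M,\sigma)$, where $M\in\K$ and $\sigma$ is a finite nonempty set of labels. Its {\em faces} are the cells $(M',\sigma')$ with $M'\supseteq M$ and $\sigma'\subseteq\sigma$, and we say that they lie below it. Its {\em degree} is $|\sigma|-|M|+n-3$.

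A {\bf complex} is a finite down-closed set of cells. A {\bf relative complex} is a finite set of cells which contains every cell lying between two of its members. Its {\em width} is the largest value of $|\sigma|$. Regarding $(M,\sigma)$ as the simplex $\sigma\sqcup(E\setminus M)$ and discarding absent faces gives each relative complex a chain complex, graded by degree. The {\em reduced homology} of a complex is obtained by also including the pairs $(M,\varnothing)$ for all $M\in\K$. If a complex contains the {\em point} $\K\times\{s\}$ for a label $s$, its reduced homology is the homology of the complement of that point.

\begin{definition}
A {\bf pairing} is a set of cells of one of the forms
\[
\D\times\{\sigma,\sigma\cup y\}\quad(y\notin\sigma),\qquad\text{or}\qquad \D\times\{\sigma\}\quad\text{with $\D$ $e$-invariant for some $e$}.
\]
A {\bf matching} of a relative complex is a filtration by down-closed subsets whose successive differences are pairings or single cells. The latter are {\em critical}, and the matching is short if it has a short number of steps. A {\bf move} between relative complexes inserts or removes a pairing which is up-closed or down-closed in the larger one. A {\bf deformation} is a short sequence of moves between relative complexes of bounded width. It is {\em strict} if all its terms are complexes and all its pairings are up-closed.
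\end{definition}

Pairings have no homology, so moves preserve homology.

\begin{remark}\label{rmk:star}
Starring a simplex $\tau$ of a simplicial complex at a new vertex $\hat\tau$ can be done by moves. First insert the simplices $\hat\tau\cup\rho$ for which $\tau\cup\rho$ is a simplex, paired by adding and removing a fixed vertex of $\tau$. Then remove the simplices containing $\tau$, paired by adding and removing $\hat\tau$. Applied to label sets, this is a strict deformation of complexes of cells. The two members of each pair have the same carrier $\tau\cup\rho$. So the procedure also applies to the complement of a subcomplex, if we keep only the simplices carried by that complement.
\end{remark}

\begin{lemma}\label{lem:trunc}
A relative complex of bounded width, with a short matching whose critical cells have degrees $0$ and $1$, deforms to one with a short number of cells, all of degrees $0$ and $1$.
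\end{lemma}
\begin{proof}
Split the pairings so that each occupies two adjacent degrees. Remove those lying in degrees $\le0$, in increasing order. Each is down-closed at its turn, because all cells of negative degree belong to such pairings. Dually, remove those lying in degrees $\ge1$ in decreasing order. The remaining graphs have $n+O(1)$ edges, so their number is short.
\end{proof}

Let $\overline N$ be the set of faces of a relative complex $N$, and let $o$ be a new label. The complex $\Cone(N)$ consists of $\overline N$, the point $\K\times\{o\}$, and the cells $o*c=(M,\sigma\cup o)$ for $c=(M,\sigma)$ in $\overline N\setminus N$.

\begin{lemma}\label{lem:cone}
If the complement of a point in a complex $X$ deforms to the empty set, then $X$ deforms strictly to a point.
\end{lemma}
\begin{proof}
Let $N$ be that complement. Two moves take $X$ to $\Cone(N)$, and $\Cone(\varnothing)$ is a point. It remains to lift the removal of a pairing $P$ from a relative complex $N$. If $P$ is up-closed, remove it from $\Cone(N)$. If it is down-closed, insert $o*P$. In either case the result differs from $\Cone(N\setminus P)$ by pairs $(c,o*c)$ with $c\in\overline P$. These are removed by boundedly many moves, in decreasing order of label sets.
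\end{proof}

\subsection{The matching for connectivity}\label{ssec:conn}

Starting at a fixed root, read all pairs between the current vertex and the unvisited vertices. If exactly one is an edge, move along it and repeat. Otherwise stop. This divides $\K$ into a short number of classes, and adding an edge can only increase the class in the lexicographic order of the answers.

If we stop on seeing two neighbors, the class is invariant for the pair joining them. If we stop on seeing none while two vertices are unvisited, it is invariant for the pair joining those. Every other class is a single {\em critical graph}, which is a path with $n-2$ edges together with an isolated vertex. Thus a point has a short matching whose critical cells have degree $0$.

Split each $e$-invariant class according to the number of edges other than $e$, and let $\LL$ be the union of the pieces for which this number is at least $n-2$. Then $\LL$ contains every member of $\K$ with more than $n-2$ edges and none with fewer. It is therefore an up-set, and it is matched without critical graphs.

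\section{Cancellation along zigzags}\label{sec:cancel}

This section proves the following result.

\begin{theorem}\label{thm:cancel}
Let $N$ be a relative complex of bounded width with a short matching whose critical cells have degrees $0$ and $1$. If $H_*(N)=0$, then $N$ deforms to the empty set.
\end{theorem}

\subsection{Circuits}

A family of graphs is {\bf close} if its union is disconnected and exceeds its intersection by boundedly many edges.

\begin{definition}
A {\bf circuit} is a relative complex partitioned into {\em terminals} and {\em gates}. A terminal is a minimal cell of degree $0$. A gate is a bounded set of cells which has a matching with a single critical cell, of degree $1$. Cells of different gates are not incident. Each gate lies above boundedly many terminals, and the graphs occurring in the gate and in these terminals are close.
\end{definition}

The boundary of a gate is a linear form in the terminals. These forms present the group $H_0$ of the circuit.

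\begin{lemma}\label{lem:split}
The relative complex $N$ of Theorem \ref{thm:cancel} deforms to a circuit with a short number of cells.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:trunc}, assume that all cells have degree $0$ or $1$. Let $c=(M,\sigma)$ have degree $1$. Its {\em directions} are the labels in $\sigma$ and the pairs $e\notin M$ with $M\cup e\in\K$. Number them $1,\dots,q$ so that adding to $M$ the pairs among any three consecutive directions leaves it disconnected. Any order works if $M$ has two, or at least five, components. Otherwise, group the pairs according to the two components they join, and separate the groups by two non-edges lying inside a component.

Take a new label $z$ and put $d=(M,\sigma\cup z)$. Use subscripts for faces in the given directions. Insert the pairs $(d_{i,i+1},d_i)$ for $i=1,\dots,q-1$, then insert $(d_q,d)$, and remove $(c,d)$. These are moves, since the only faces of $d$ of degree $0$ which are present are the $d_{i,i+1}$ and some of the $c_i$. Now $c$ has been replaced by the cells $d_i$. Each lies above at most the three cells $c_i$, $d_{i-1,i}$ and $d_{i,i+1}$, and so forms a gate. Do this for every $c$.
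\end{proof}

Consider a close family with intersection $M_-$ and union $M_+$, where $|M_+|\ge n$. We identify a cell $(M,\sigma)$ satisfying $M_-\subseteq M\subseteq M_+$ with the simplex $\sigma\cup(M_+\setminus M)$. Terminals then have dimension $k=|M_+|-n+2\ge2$. For a relative complex $P$ of such cells, let $Q(P)$ be the simplicial complex generated by $P$ and $M_+\setminus M_-$, with a cone added over all its simplices outside $P$. The apex is a new label. If $P_0$ consists of terminals, then $Q(P_0)$ is homotopy-equivalent to a wedge of $k$-spheres, one for each terminal.

This lets us build a gate with any prescribed bounded form in $P_0$. Represent the form by a simplicial map from a shellable $k$-sphere to $Q(P_0)$, and take the simplices of its simplicial mapping cone outside $Q(P_0)$. Without one top simplex the mapping cone collapses onto $Q(P_0)$, which gives the required matching. We call this a {\bf fresh} gate. Each of its cells has a label used nowhere else, and each face without such a label is a face of a terminal in $P_0$. We always take $M_\pm$ here to be the union and intersection of the graphs of $P_0$, and we fix one construction for each combinatorial type. A {\em fresh terminal} is one whose labels are all new.

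\begin{lemma}\label{lem:local}
Let $N$ be a circuit with $H_*(N)=0$, and let $P$ be a down-closed union of boundedly many gates and terminals. Let $P_0\subseteq P$ be a set of terminals containing every cell of $P$ which lies below $N\setminus P$. Let $P'$ be obtained from $P_0$ by adding boundedly many fresh terminals and fresh gates with independent forms. Suppose that
\begin{enumerate}
\item the graphs of $P\cup P'$ are close and their union has at least $n$ edges, and
\item there is an isomorphism $H_0(P)\cong H_0(P')$ respecting the terminals in $P_0$.
\end{enumerate}
Then boundedly many moves of bounded width take $N$ to $(N\setminus P)\cup P'$.
\end{lemma}
\begin{proof}
Star the faces of $P$ outside $Q(P_0)$ in decreasing order of dimension, using Remark \ref{rmk:star}. Then insert, by down-closed moves, the remaining simplices of $Q(P)\setminus Q(P_0)$, paired by adding and removing the apex. This turns $P$ into $P_0\cup(Q\setminus Q(P_0))$ for a complex $Q$ in which $Q(P_0)$ is a full subcomplex and all other vertices are new labels. Obtain $Q'$ from $P'$ in the same way.

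The forms of $P$ are rows of a unimodular matrix, so they are independent and $H_0(P)$ is free. By \cite{forman}, both $Q$ and $Q'$ have the homotopy type of a complex with one vertex and otherwise only cells of dimensions $k$ and $k+1$. Hence both are wedges of $k$-spheres up to homotopy. Maps between such wedges are classified by homology, so (2) gives a homotopy-equivalence $Q\to Q'$ relative to $Q(P_0)$.

By Whitehead's theorem \cite{whitehead,cohen}, finite simply connected simplicial complexes which are homotopy-equivalent relative to a common subcomplex are related by expansions and collapses relative to it. After starring all simplices outside $Q(P_0)$, we may assume that $Q(P_0)$ remains full and that all other vertices are new labels throughout.

Every cell inserted in this argument has a new label, so it is not a face of a cell of $N\setminus P$. Its faces without new labels are faces of $P$, so they do not lie in $N\setminus P$. All these steps are therefore moves of the whole relative complex. There are only finitely many combinatorial types of $(P,P',P_0)$, which gives the bounds.
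\end{proof}

\subsection{Wires}

\begin{lemma}\label{lem:route}
Fix a constant $C$. Each $M\in\K$ with $n-2\le|M|\le n+C$ can be assigned a sequence $M=M^0,M^1,\dots,M^q$, where $q\le n$ and $M^q$ do not depend on $M$, and $n\le|M^j|\le n+O(1)$ for $j\ge1$, so that the following holds. Suppose that $U\in\K$ contains at most $C$ given graphs $M$ of this kind, each with $|U\setminus M|\le C$. Then for each $j$ all their graphs $M^j$ and $M^{j+1}$ form a close family. For $j=0$ the family remains close when $U$ is included.
\end{lemma}
\begin{proof}
Choose a constant $t$ much larger than $C$, put $m=n-\binom t2$, and fix a graph with edges $e_1,\dots,e_m$. Let $D(M)$ be a complete graph on $t$ vertices which shares no edge with this graph or with $M$. If $M$ has at most $Ct+C+1$ components, choose $D(M)$ inside a largest one. This is possible because only $O(n)$ edges are excluded. Adding the graphs $D(M)$ to $U$ leaves it disconnected: either they all lie inside components, or $U$ has at least $Ct+2$ components.

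Order $E$. For $0\le j\le m$, let $M_j$ consist of $e_1,\dots,e_j$ and the last $m-j$ edges of $M\setminus\{e_1,\dots,e_j\}$. Changing $M$ by one edge, or $j$ by one, changes $M_j$ by at most two edges. Fix one more complete graph $D_0$ on $t$ vertices avoiding the $e_i$, and use the sequence
\[
M,\quad M\cup D(M),\quad M_0\cup D(M),\quad\dots,\quad M_m\cup D(M),\quad M_m\cup D_0 .
\]
The first two steps are covered by the previous paragraph. At each later step, the union in question has rank at most $m+O(C^2)+(C+1)t<n-1$, and so it is disconnected.
\end{proof}

A {\bf wire} from a terminal $x^0$ with graph $M$ consists of fresh terminals $x^j$ with graphs $M^j$, and fresh gates with forms $x^{j+1}-x^j$. Each gate cancels the next terminal, so the wire is a zigzag which identifies $x^0$ with a terminal over the common graph $M^q$.

Over $M^q$ we can do arithmetic. Given terminals $x$, introduce {\em letters} $x_0=x$ and $x_{i+1}=2x_i$ by further gates. A {\bf word} is a list of signed letters, implemented by terminals for its partial sums, gates defining these sums, and a last gate setting the total to zero. Any linear form of short bit length is expressed by a short word.

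\subsection{Elimination}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
By Lemma \ref{lem:split} we may assume that $N$ is a circuit. Every step below is an application of Lemma \ref{lem:local}.

Attach a wire to each terminal, one gate at a time. Move each original gate along the wires: a form in the $x^j$, together with the relations $x^{j+1}=x^j$, is equivalent to the same form in the $x^{j+1}$ together with those relations. Lemma \ref{lem:route} supplies the closeness hypothesis. Then remove the wires, starting from their first terminals. All cells now lie over $M^q$, and the forms are the rows of a unimodular matrix of short size with bounded entries. We may assume that it has at least three rows.

This matrix is reduced to the identity by a short sequence of row permutations, sign changes, and additions of one row to another. Indeed, the algorithm of \cite{kb}, combined with Euclid's algorithm, uses polynomially many elementary matrices $E_{ij}(a)$ with $a$ of polynomial bit length. The identity $[E_{ik}(a),E_{kj}(b)]=E_{ij}(ab)$ expresses $E_{ij}(2^l)$ as a product of $O(l^2)$ elementary matrices with entries $\pm1$.

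Add enough letters and replace each gate by a word. Exchanging adjacent letters, cancelling opposite letters, and replacing $x_i+x_i$ by $x_{i+1}$ or conversely each involve boundedly many gates. So any short word can be brought to binary form in a short number of steps.

To add a word with letters $l_j$ and partial sums $s_1,\dots,s_h$ to a word with total $t_0$, define new terminals $t_j=t_0+s_j$. Using $s_h=0$, replace the gate $t_0=0$ by $t_h=0$. Then, for $j=h,\dots,1$, replace the definition of $t_j$ by $t_j=t_{j-1}+l_j$. This concatenates the words, and we return the result to binary form. When the matrix has become the identity, remove the unused letters and cancel each terminal with its word.
\end{proof}

\section{A symmetric complex}\label{sec:sym}

Let $S$ be the set of cosets of the affine group $\mathrm{AGL}(1,n)$ in $G$, and fix $s_0\in S$. Regard the elements of $S$ as labels, and let $\K\times S$ be the corresponding union of points. We first attach free orbits of cells to this complex so that Theorem \ref{thm:cancel} applies. We then attach all translates of the resulting deformation.

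\subsection{A free module}

The reduced homology of $\K\times S$ is concentrated in degree $0$, where it equals $A=H\otimes I$. Here $H$ is the reduced cohomology of the simplicial complex of disconnected graphs, and $I$ is the kernel of the augmentation $\Z[S]\to\Z$. We can compute $A$ from the relative complex $(\K\setminus\LL)\times(S\setminus s_0)$. In it, the cells $(M,\{s\})$ with $M$ critical are minimal, and their classes form a $\Z$-basis of $A$.

\begin{proposition}\label{prop:free}
The $\Z G$-module $A$ has a basis $a_1,\dots,a_r$ whose coordinates in this $\Z$-basis have short bit length.
\end{proposition}
\begin{proof}
The complex of disconnected graphs is equivariantly homotopy-equivalent to the partition complex, by passing to connected components \cite{vassiliev}. By the branching rule of Arone and Brantner \cite{ab}, if $n=a+b$ with $a,b$ coprime, the partition complex is $S_a\times S_b$-equivalent to a wedge of freely permuted spheres. Since $n$ is prime, $H$ is therefore free over every intransitive subgroup of $G$, and so is $A$.

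A solvable transitive subgroup $K$ is conjugate into the affine group, by Galois's theorem, so it fixes some $s\in S$. As a $K$-module, $I$ is then the permutation module on $S\setminus s$. The affine group is the normalizer of a Sylow $n$-subgroup, so each subgroup of order $n$ fixes exactly one element of $S$. Hence the stabilizers in $K$ of the elements of $S\setminus s$ are intransitive, and $A$ is free over $K$.

Thus $A$ is free over every solvable subgroup. In particular it is projective. Swan \cite{swan} showed that a projective $\Z G$-module is stably free if it is so over all hyperelementary subgroups, and these are solvable. Since $\mathbb QG$ is a product of matrix algebras over $\mathbb Q$, stably free modules are free by Jacobinski's cancellation theorem \cite[\S51]{cr}. So $A$ has some basis $a$.

The Specht lattices give an order $\MM=\prod_\lambda M_{d_\lambda}(\Z)$ with $|G|\MM\subseteq\Z G\subseteq\MM$. The action of $G$ on $A$ and the matrix units of $\MM$ are found by integer linear algebra of short size, so they have short bit length \cite{kb}. The same holds for $\Z$-bases of the lattices $e^\lambda_{11}\MM A$, and these yield an $\MM$-basis $a^0$ of $\MM A$ of short bit length. Write $a=ua^0$ with $u\in GL_r(\MM)=\prod_\lambda GL_{rd_\lambda}(\Z)$. Modulo $|G|$, each component of $u$ is a product of a diagonal sign matrix and $O((rd_\lambda)^2)$ elementary matrices. Lifting these gives $u'\in GL_r(\MM)$ of short bit length with $u'\equiv u$ modulo $|G|$. Both $u'u^{-1}$ and its inverse have entries in $\Z G$, so $u'a^0$ is the required basis.
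\end{proof}

Attach a wire to each critical cell of $(\K\setminus\LL)\times(S\setminus s_0)$, and at the far ends attach words for $a_1,\dots,a_r$. Call the result $N$. Let $Z$ be the union of $\Cone(N)$ with the cells $(M,\{s_0\})$ and $(M,\{o,s_0\})$ for all $M\in\K$. Let $X$ be obtained by gluing translates $gZ$, for $g\in G$, along $\K\times S$, with all other labels distinct.

\begin{proposition}\label{prop:X}
The complex $X$ deforms strictly to a point.
\end{proposition}
\begin{proof}
The relative complex $Z\setminus(\K\times S)$ has the following short matching. First comes the pairing of $\{o\}$ with $\{o,s_0\}$. Next come the cells $(M,\{o,s\})$ with $M\in\LL$ and $s\neq s_0$, matched as in Section \ref{ssec:conn}. Then come the other cells of $\overline N\setminus N$, paired with their cones in increasing order of label sets. Last come the new terminals and gates. All critical cells have degree $0$ or $1$.

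Each new terminal is defined by a gate in terms of earlier ones. So the homology of $Z\setminus(\K\times S)$ is $\Z^r$ in degree $1$, and its generators have boundaries $a_1,\dots,a_r$. The elements $ga_i$ form a $\Z$-basis of $A$, and hence $X$ has no reduced homology. Apply Theorem \ref{thm:cancel} to the complement of $\K\times\{s_0\}$, and then Lemma \ref{lem:cone}.
\end{proof}

\subsection{Flag diagrams}

A {\bf diagram} $\Y$ is a finite graph with an up-set $\U_y$ for each vertex $y$. We call $y$ {\em active} on the members of $\U_y$. The complex of $\Y$ consists of the cells $(M,\sigma)$ for which $\sigma$ is a clique of vertices active on $M$.

Suppose that $G$ acts on $\Y$. Let $P$ be a poset of short size, with boundedly many elements below each element, and with an up-set $\U_z$ for each $z\in P$. Suppose that $P$ contains the poset of nonempty cliques of $\Y$ as a down-closed subset, called the {\em collar}, and that $\U_\sigma=\bigcap_{y\in\sigma}\U_y$ on the collar. The diagram $\Y[P]$ is obtained from $\Y$ by adding vertices $(g,z)\in G\times P$ with up-sets $g\U_z$, and edges
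\begin{itemize}
\item between $(g,z)$ and $(g,z')$ when $z$ and $z'$ are comparable, and
\item between $(g,\sigma)$ and $gy$ when $\sigma$ is in the collar and $\sigma\cup y$ is a clique of $\Y$.
\end{itemize}

We use this construction twice. Let $\Y_0$ have vertex set $S$, no edges, and all up-sets equal to $\K$. Let $P_1$ be the poset of label sets of $Z$, with $\U_\sigma=\{M:(M,\sigma)\in Z\}$, and put $\Y_1=\Y_0[P_1]$.

The complex of $\Y_1$ is obtained from $X$ by starring all label sets of each $gZ$, except that when a label $s\in S$ is starred we keep $\{s\}$ and $\{s,\hat s\}$. By Remark \ref{rmk:star} and Proposition \ref{prop:X}, there is a strict deformation $X_0,X_1,\dots,X_L$ from this complex to a point. Put $X_{t+1/2}=X_t\cap X_{t+1}$.

Let $P_2$ consist of the pairs $(\sigma,t)$ with $t\in\frac12\Z\cap[0,L]$, where $\sigma$ is a clique of $\Y_1$ or a label set occurring in the deformation. Put $(\sigma',t')\le(\sigma,t)$ if $\sigma'\subseteq\sigma$ and either $t'=t$, or $t'$ is an integer with $|t-t'|=\frac12$. The up-set of $(\sigma,t)$ is $\{M:(M,\sigma)\in X_t\}$, and the collar consists of the cliques at time $0$. Put $\Y_2=\Y_1[P_2]$. This diagram has a short number of vertices and cliques of bounded size.

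\begin{definition}\label{def:adm}
A {\bf deletion} $(y,\D)$, where $\D\subseteq\U_y$, replaces $\U_y$ by a smaller up-set $\U_y\setminus\D$. It is {\bf admissible} if there is a decision tree which asks whether the vertices other than $y$ belong to an unknown set, and each of whose branches ends in one of the following ways. Write $\beta$ for the set of vertices answered positively, and $\CC$ for the set of $M\in\D$ on which all of $\beta$ is active.
\begin{enumerate}
\item[(a)] The set $\beta\cup y$ is not a clique. We stop as soon as this happens.
\item[(b)] All vertices have been asked, and $\CC$ is $e$-invariant for some $e$ (it may be empty).
\item[(c)] One vertex $x$ has not been asked. It is adjacent to all of $\beta\cup y$ and active on all of $\CC$.
\end{enumerate}
\end{definition}

For example, say that a neighbor $x$ of $y$ {\em dominates} the deletion if it is active on $\D$ and adjacent to every other neighbor of $y$ which is active somewhere on $\D$. Such a deletion is admissible: ask all vertices except $x$, and ask $x$ only if $\CC$ is empty.

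\begin{proposition}\label{prop:dismantle}
A short sequence of admissible deletions takes $\Y_2$ to a diagram in which one vertex has up-set $\K$ and all other up-sets are empty.
\end{proposition}
\begin{proof}
Fix one copy of $P_2$, an integer time $t$, and a direction. Let $t'=t\pm\frac12$ and $t''=t\pm1$ lie in that direction. Suppose that all neighbors of the vertices at time $t$, other than those at times $t$ and $t'$, have empty up-sets. We show how to empty the times $t$ and $t'$.

If $X_t\ne X_{t'}$, then their difference is a pairing which is up-closed in $X_t$. Suppose first that it is $\D\times\{\sigma\}$. The only neighbors of $(\sigma,t)$ active anywhere on $\D$ are those below it, and these are active on all of $\D$. So deleting $\D$ from $(\sigma,t)$ is admissible by (b).

Suppose instead that it is $\D\times\{\sigma,\sigma\cup y\}$. Delete $\D$ from $(\sigma,t)$; this is dominated by $(\sigma\cup y,t)$. Then delete $\D$ from $(\sigma\cup y,t)$, using the following tree. First ask the vertices $(\tau,t)$ with $\tau\subseteq\sigma$. Let $\tau$ be the largest one answered positively, or $\tau=\varnothing$ if there is none. If $\tau=\sigma$, then $\CC$ is empty and we ask everything. Otherwise $x=(\tau\cup y,t)$ is comparable with every member of any chain consistent with these answers and active somewhere on $\D$, and we finish as for a dominated deletion.

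The up-sets at times $t$ and $t'$ now agree. Empty the vertices $(\sigma,t)$ in decreasing order of $\sigma$; each deletion is dominated by $(\sigma,t')$. Then empty the vertices $(\sigma,t')$ in increasing order; each deletion is dominated by $(\sigma,t'')$.

In each copy $g\ne1$, use this procedure to empty all positive times, starting from $L$. Then empty its collar in decreasing order; the deletion of a clique $\sigma$ is dominated by $gy$ for any $y\in\sigma$.

Next empty the vertices $y$ of $\Y_1$ in any order. For each, first ask the other vertices of $\Y_1$ and the cliques not containing $y$ in the collar of the copy $g=1$. If $\tau$ is the largest such clique answered positively, or is empty, take $x$ to be the clique $\tau\cup y$ and finish as before. This $x$ is active wherever $y$ and $\tau$ are.

Finally, empty the copy $g=1$ from time $0$ through time $L-\frac12$. What remains is the point $X_L$.
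\end{proof}

\section{Encoding by triples}\label{sec:codes}

The {\em variables} are the triples $(u,v,w)$ of distinct points. A {\bf block} consists of a variable and its {\em reverse} $(w,v,u)$. It has {\em middle} $v$ and lies {\em over} the pair $\{u,w\}$. A {\em row} is the set of blocks over one pair. A {\em column} is the set of blocks of the triples $(u,v,w)$ with $u$ and $v$ fixed. Rows and columns are called {\bf lines}, so each block lies in three lines.

A {\em cut} is a partition of $V$ into two nonempty sides, and its {\em size} is the cardinality of the smaller side. A block {\em crosses} the cut if its pair does. A {\bf code} is a set of variables containing at most one from each block. Two codes are {\em opposed} at a block if they contain different variables of it. Put
\[
\rho_0=1,\quad \rho_1=n^{-0.001},\quad \rho_2=n^{-0.01},\quad \rho_3=n^{-0.1},\qquad r_i=n\sqrt{\rho_{i+1}}\ \ (i\le2),\qquad r_3=0 .
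\]
For $i\le2$ we have $\rho_{i+1}n=o(r_i)$ and $r_i=o(\rho_i^3n)$.

\begin{definition}
Two codes {\bf $\Delta$-clash at level $i$} if the following holds for every cut, point $v$, and graph $R$ of maximum degree at most $\Delta$. Some line contains more than $2r_i$ blocks at which the codes are opposed, which cross the cut, and which neither have middle $v$ nor lie over $R$.
\end{definition}

In this section we construct codes with the following property.

\begin{theorem}\label{thm:codes}
There is a $G$-equivariant assignment of codes $W_y^0,W_y^1,W_y^2$ to the vertices $y$ of $\Y_2$ with the following properties. For adjacent $y$ and $y'$, the codes $W^i_y$ and $W^i_{y'}$ are never opposed. For distinct non-adjacent $y$ and $y'$, they are opposed for some $i$, and for the largest such $i$ they $n^{0.15}$-clash at level $i$.
\end{theorem}

\subsection{An affine code}

\begin{lemma}\label{lem:affine}
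There is a code $\Theta_0$, invariant under the affine group and meeting all but one block of each row, which $n^{0.35}$-clashes at level $0$ with $g^{-1}\Theta_0$ for every non-affine $g\in G$.
\end{lemma}
\begin{proof}
Set $c(0)=c(1)=c(\frac12)=0$. Choose the other values of $c:\F_n\to\{0,\pm1\}$ to be uniformly random signs subject to $c(1-\lambda)=-c(\lambda)$. Let $\Theta_0$ consist of the triples with $c\big((v-u)/(w-u)\big)=1$.

With probability tending to one, the sums
\begin{equation}\label{eq:corr}
\sum_{w\neq0} c(v_1/w)c(v_2/w),\qquad \sum_{w\neq0}\ \prod_{l=1}^4c(v_l/w),\qquad \sum_\lambda c(\lambda)c(\phi\lambda)
\end{equation}
all have absolute value at most $n^{0.6}$. Here $\{v_1,v_2\}$ and $\{v_3,v_4\}$ are different two-element subsets of $\F_n^\times$, and $\phi$ is an affine bijection other than the identity and $\lambda\mapsto1-\lambda$. Indeed, each sum has bounded mean and each sign affects boundedly many terms, so the bounded differences inequality applies.

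Call a permutation $g$ of $\F_n^\times$ and a set $B\subseteq\F_n^\times$ {\em compatible} if $|B|\ge0.49n$ and, for every $w\in B$, at most $3r_0$ points $v$ satisfy $c(v/w)c(gv/gw)=-1$. We claim that, with probability tending to one, compatibility implies
\begin{equation}\label{eq:rigid}
\#\{v:gv/gw\ne v/w\}\le n/100\qquad\text{for every } w\in B.
\end{equation}

Divide the classes $\{\lambda,1-\lambda\}$ into $1000$ nearly equal parts, and let $c_l$ be $c$ with its values on part $l$ replaced by zero. We first show that a compatible $g$ can be recovered from any $c_l$ and a little more information. Say that $w\in B$ {\em refutes} $(v,v')$ if $c_l(v/w)c_l(v'/gw)=-1$. For all but $O(r_0)$ points $v$, the pair $(v,gv)$ is refuted at most $n/100$ times. Suppose that for such a $v$, a pair $(v,v')$ with $v'\ne gv$ is refuted at most $n/20$ times. Then $c(gv/w)c(v'/w)=1$ for all but $0.07n$ points $w\in gB$. So this function of $w$ has inner product at least $0.3n$ with the indicator of $gB$. By \eqref{eq:corr} these functions are nearly orthogonal for different sets $\{gv,v'\}$, and the Cauchy--Schwarz inequality allows only boundedly many such sets.

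Some sample of $O(\log n)$ elements of $B$ estimates all numbers of refutations to within $n/100$. Thus $g$ is determined by $c_l$, the number $|B|$, this sample and its image, and $O(r_0)$ exceptional values. There are $e^{o(n)}$ such descriptions.

If \eqref{eq:rigid} fails for $w$, then the permutation $v/w\mapsto gv/gw$ moves $\Omega(n)$ elements of some part $l$. Fix $l$, $c_l$, a description and $w$; this fixes $g$. An element $\lambda$ which is moved to $1-\lambda$ always gives a product $-1$. From the other moved elements of part $l$ we can select a constant fraction whose products are independent uniform signs. So the probability of at most $3r_0$ products $-1$ is $e^{-\Omega(n)}$. A union bound proves the claim. Fix $c$ satisfying \eqref{eq:corr} and the claim.

Now suppose that a cut, a point $v_0$ and a graph $R$ witness the failure of the clash for $g\in G$. Choose $u$ on the smaller side. Composing with translations, assume $u=gu=0$. Then $g$ is compatible with the set $B$ of points on the other side not joined to $u$ in $R$. By \eqref{eq:rigid}, after composing with a dilation, $g$ fixes $B$ pointwise and moves at most $n/100$ points.

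If $g\ne1$, it moves some $x\ne v_0$. If some pair containing $x$ crosses the cut and is not in $R$, the third sum in \eqref{eq:corr} gives at least $0.4n$ opposed blocks in its row. (If $g$ reverses that pair, nearly all are opposed.) Otherwise the cut has size at most $n^{0.35}$, so $|B|=n-o(n)$. The first sum then gives $0.4n$ opposed blocks $(u,x,w)$ with $w\in B$. Both alternatives are contradictions, so $g$ is affine.
\end{proof}

\subsection{Random codes}

For $i=1,2,3$, form a code $\Theta_i$ by selecting each block with probability $\rho_i$ and taking a random one of its variables. We call its translates the {\em frames} of level $i$.

For $i=1,2$, put each unselected block into a set $J_i$ with probability $\rho_i$. Every $z\in P_i$ bids for each block of $J_i$ with probability $\frac12$, naming a random variable. Let $C_z$ consist of the variables named by $z$ in blocks for which no element below $z$ bids. Thus comparable elements have codes which use disjoint sets of blocks.

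For $i=1,2,3$, let $R_i$ be a random graph with edge probability $\Delta_i/n$, where $\Delta_i=n^{0.4-0.1i}$. For $j<i$, form a code $T_i^j$ by selecting each block over $R_i$ with probability $\rho_j$ and taking a random variable. All choices are independent.

\begin{lemma}\label{lem:random}
The choices can be made so that the following hold.
\begin{enumerate}
\item Each line meets $\Theta_i$ and $J_i$ in $O(\rho_in)$ blocks, and $T^j_i$ in $O(\rho_jn)$ blocks. Each row meets $\Theta_i$ in at least $\rho_in/2$ blocks. The graph $R_i$ has degree at most $2\Delta_i$, and at least $a\Delta_i/4$ edges across every cut of size $a$.
\item Let $g,g'\in G$ differ at $m>0$ points. Fix a cut of size $a$, and exclude one middle and a graph of degree at most $n^{0.35}$. Then $g\Theta_i$ and $g'\Theta_i$ are opposed at $\Omega(\rho_i^2man)$ remaining crossing blocks, contained in at most $ma$ columns.
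\item For incomparable $z,z'\in P_i$, the codes $C_z$ and $C_{z'}$ $n^{0.35}$-clash at level $i$.
\item Let $j\le l<i$ and $g\in G$. In all but at most $n^{0.05}$ rows over $R_i$, the codes $T^j_i$ and $g\Theta_l$ are opposed at $\rho_j\rho_ln/8$ blocks or more.
\end{enumerate}
\end{lemma}
\begin{proof}
Each item holds with probability tending to one, by Chernoff's inequality and a union bound. Item (1) is standard.

For (2), translate so that $g=1$. If the smaller side is not a single point moved by $g'$, choose $\lceil m/2\rceil$ moved points other than the excluded middle. If it is such a point, choose any $\lceil m/2\rceil$ other points which are not excluded. In both cases, $\Omega(man)$ crossing blocks with these middles are moved by $g'$, and they lie in at most $ma$ columns. Each is opposed with probability $\rho_i^2/2$, and a third of these events can be chosen to be independent. So the failure probability is $\exp(-\Omega(\rho_i^2man))$, against $n^{O(m+a)}$ choices. The excluded graph accounts for at most $man^{0.35}$ of the blocks.

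For (3), the blocks are opposed independently with probability $\Omega(\rho_i)$, because boundedly many elements lie below $z$ or $z'$. Except with probability $\exp(-\Omega(\rho_in^2))$, a given cut of size $a$ is crossed by $\Omega(\rho_ian^2)$ opposed blocks. They lie in $an$ columns, and only $O(an^{1.35})$ are excluded. The number of cuts and pairs $z,z'$ is short.

For (4), fix $g$. The rows fail independently, each with probability $\exp(-\Omega(n^{0.98}))$. So more than $n^{0.05}$ fail with probability $\exp(-\Omega(n^{1.03}))=o(1/n!)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codes}]
Give the elements of $S$ the corresponding translates of $\Theta_0$ at level $0$. For $i=1,2$ and $z\in P_i$, put
\[
W^i_{(1,z)}=\Theta_i\cup C_z .
\]
For $j<i$, let $W^j_{(1,z)}=T_i^j$ if $z$ is outside the collar. If $z$ is a clique $\sigma$ in the collar, let $W^j_{(1,z)}$ be $\bigcup_{y\in\sigma}W^j_y$ with the variables over $R_i$ removed. All unspecified codes are empty, and we extend by equivariance. By induction, adjacent vertices are never opposed.

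We check by induction that distinct non-adjacent vertices of $\Y_i$ have an $n^{0.35-0.1i}$-clash at the highest level where they are opposed. For $i=0$ this is Lemma \ref{lem:affine}. Two new vertices clash at level $i$ by Lemma \ref{lem:random}(2) or (3). A clique in a collar and an old vertex inherit a clash from a member of the clique, since removing the rows over a translate of $R_i$ costs only $2\Delta_i$ in the degree. Finally, let $y$ be an old vertex whose highest nonempty code has level $j$. This code contains a translate of $\Theta_j$. So by Lemma \ref{lem:random}(1) and (4), it clashes with the level $j$ code of every new vertex outside the collars.
\end{proof}

A hidden relation $\Gamma$ can be tested against the frames with few questions. A block is {\em empty} if $\Gamma$ contains neither of its variables.

\begin{lemma}\label{lem:probe}
Let $i\in\{1,2,3\}$, and exclude one middle and a graph of degree at most $n^{0.35}$. By reading $O(\rho_in)$ of the remaining blocks in each line, one reaches one of the following outcomes.
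\begin{enumerate}
\item The pairs under the empty blocks which were found form a connected graph on $V$.
\item For all $g\in G$ but at most one, some line contains more than $r_i$ variables of $g\Theta_i$ which were found in $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a random set of the remaining blocks, of density $\rho_i$. It retains at least a fraction $\rho_i/2$ of a set from Lemma \ref{lem:random}(2), except with probability $\exp(-\Omega(man^{0.7}))$. In that case some column contains more than $2r_i$ retained opposed blocks. If we read these and none is empty, then $g$ or $g'$ is eliminated. Unless (1) holds, there is a cut which no known empty block crosses.

First read a set which works for all cuts and all $g,g'$ with $m\ge n^{0.4}$. It exists by a union bound. The surviving permutations then differ pairwise at fewer than $n^{0.4}$ points, so there are at most $\exp(n^{0.5})$ of them. There are at most $n^a$ cuts of size $a$. Hence a second set works for all cuts and all pairs of survivors, and we read it too.
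\end{proof}

\section{The property and its decision tree}\label{sec:tree}

For a ternary relation $\Gamma$, let $M(\Gamma)$ be the graph of pairs over which some block is empty. We say that $\Gamma$ {\bf fits} a vertex $y$ of $\Y_2$ if
\begin{equation}\label{eq:fit}
|\Gamma\cap W^i_y\cap\ell|\le r_i\qquad\text{for $i=0,1,2$ and all lines }\ell.
\end{equation}
It fits $y$ {\em off} a graph $R$ if \eqref{eq:fit} holds except possibly on rows over $R$. Roughly, our property says that $M(\Gamma)$ is disconnected and that $\Gamma$ fits no active vertex. We modify this so that a questioner can carry out deletions.

\subsection{Switches}

Fix two points $v_0,v_1$. Choose a graph $R'$ on the other points, with at least $n^{1.05}$ edges $e_j$ and degree at most $n^{0.1}$, which is edge-disjoint from $R_3$. We require that its blocks with middles $v_0$ and $v_1$ miss $\Theta_3$, and we call these the {\em register} blocks. Over $e_j$, let the {\em switch} $k_j$ be one variable with middle $v_0$, and let the {\em tags} $t_j^0,t_j^1$ be the two variables with middle $v_1$. Put $R=R_3\cup R'$.

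A {\em ban} is a set of instructions, each replacing some $\U_y$ by its intersection with a given up-set. Consider a protocol in which we propose a ban in each round. The answer is either {\em accepted}, meaning that the ban is in force, or {\em open}, meaning that it is in force exactly when the unread switch of that round is present.

A short list of bans can be {\em searched} in $O(n\log n)$ rounds. First propose the whole list. If it is open, keep proposing the first half of the open part. When a proposal is accepted, the other half remains open. When it is open, read the previous switch of this search. If that switch is present, the new switch has no effect and we {\em abort}. If it is absent, only the first half remains open. Unless we abort, the search ends either with the whole list in force, or with an initial segment in force and the next ban controlled by an unread switch.

Our protocol first searches the list of deletions in Proposition \ref{prop:dismantle}. If a deletion $(y,\D)$ is left open, it then follows the tree of Definition \ref{def:adm}. To do so, it lists the vertices which the tree would ask next if all further answers were negative, and searches the list of bans which empty their up-sets. A ban in force counts as a negative answer, and the ban left open as a positive one. Cliques have bounded size, so there are $O(n\log n)$ rounds in all. Each proposal is determined by the sequence $h\in\{0,1\}^{j-1}$ of earlier answers; call it $B_h$.

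For an arbitrary relation $\Gamma$, declare $B_h$ to be in force when $\Gamma$ contains $k_j$ and all the tags $t_l^{h_l}$ with $l<j$. Let $\U_y(\Gamma)$ be the up-set which results from all bans in force. Let $\TT$ be the set of relations $\Gamma$ such that $\Gamma\cap\Theta_3=\varnothing$ and, for some $y$, the relation $\Gamma$ fits $y$ off $R$ and $M(\Gamma)\in\U_y(\Gamma)$.

\begin{definition}\label{def:F}
Put $F(\Gamma)=1$ if
\begin{enumerate}
\item $M(\Gamma)$ is disconnected,
\item $\Gamma$ fits no vertex $y$ with $M(\Gamma)\in\U_y$, and
\item $\Gamma\notin g\TT$ for all $g\in G$,
\end{enumerate}
and put $F(\Gamma)=0$ otherwise.
\end{definition}

The function $F$ is $G$-invariant. Shrinking $\Gamma$ enlarges $M(\Gamma)$, preserves \eqref{eq:fit} and disjointness from frames, and can only lift bans. So $F$ is monotone. The empty relation fails (1). The complete relation has $M(\Gamma)=\varnothing$, meets every frame, and fits no vertex by Lemmas \ref{lem:affine} and \ref{lem:random}(1). So $F$ is nontrivial.

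\subsection{Loose variables}

The questioner {\em wins} on reaching a position with an unread variable on which $F$ no longer depends, since it then suffices to read all the others. An unread variable is {\bf loose} if its reverse is known to be present or its row is known to contain an empty block. A loose variable cannot affect $M(\Gamma)$. The next lemma stops it from affecting \eqref{eq:fit}.

\begin{lemma}\label{lem:clear}
Fix $g\in G$ and a loose variable $a$. Suppose that some blocks are {\em marked}, including that of $a$ and all those in which something has been read. Suppose that every line contains at most $r_2$ marked blocks, except for some rows over $gR$ which are entirely marked; call these {\em heavy}. Then the questioner can win or reach one of the following positions.
\begin{enumerate}
\item[(A)] Some loose variable in an initially unmarked block has no effect on whether $\Gamma$ fits any vertex, or fits it off $gR$.
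\item[(B)] Nothing more has been read in the initially marked blocks with the same middle as $a$. For each vertex $y$, either $\Gamma$ is known not to fit $y$ off $gR$, or \eqref{eq:fit} is certain to hold on all columns with that middle, and on all non-heavy rows which contain $a$ or lie over $gR$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat the levels $i=2,1,0$ in turn, and may replace $a$ along the way. A block is {\em reserved} if it has the same middle or the same row as the current $a$, or lies over $gR$. A vertex {\em survives} while $\Gamma$ is not known to violate \eqref{eq:fit} for it on a column or on a row not over $gR$. If the known empty blocks ever make $M(\Gamma)$ connected, we win. So assume that some cut is crossed by none of them.

At level $i$, we first read unreserved blocks so that no two survivors are opposed at that level.
\begin{itemize}
\item For $i=2$, Lemma \ref{lem:probe} leaves at most one copy $g_2$ of $P_2$ containing survivors. Read the unreserved blocks of $g_2\Theta_2$ and $g_2J_2$.
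\item For $i=1$, apply Lemma \ref{lem:probe}, excluding also $g_2R_2$. It leaves at most one frame $g_1\Theta_1$. The level $1$ codes of the survivors now use only blocks of $g_1\Theta_1$, $g_1J_1$ and $g_2T_2^1$. Read the unreserved ones.
\item For $i=0$, read all unreserved blocks.
\end{itemize}
In each case, two survivors cannot clash at level $i$. By induction they are not opposed at higher levels. So by Theorem \ref{thm:codes} they are not opposed at level $i$, and the union $W$ of their level $i$ codes is a code.

Now read the variables of $W$ in unmarked reserved blocks, stopping if one is present. In that event its reverse is loose, and it becomes the new $a$. Finally, mark all blocks which were read or which meet $W$. For $i>0$ this adds $O(\rho_in)$ marks to each line. Hence at the start of level $i$, each line other than a heavy row has at most $r_i$ marks.

If $a$ is not replaced at level $i$, then on the reserved lines the set $\Gamma\cap W$ is confined to blocks marked at the start of that level. So the survivors satisfy the level $i$ conditions on those lines, heavy rows aside. If $a$ is never replaced, this gives (B).

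Otherwise, suppose that it is last replaced at level $i$. The final $a$ does not belong to $W$ at that level. Its block was unmarked, so it meets no survivor's code at a higher level, and its row is not heavy. At lower levels, the conditions on its three lines are certain to hold. This gives (A).
\end{proof}

\subsection{The decision tree}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that the questioner can always win for $F$.

\smallskip\noindent{\bf Step 1: fixing a frame.}
Read the variables of $\Theta_3$ one at a time. Suppose that one is present, and let $a$ be its reverse. Apply Lemma \ref{lem:probe} at level $3$, excluding the middle of $a$. Either we win, or at most one set $g\TT$ can still contain $\Gamma$. Mark all blocks which were read, the blocks of $g\Theta_3$, and the $g$-translates of the register blocks. No row is heavy, and we apply Lemma \ref{lem:clear}.

In case (A) we win. In case (B), any vertex which $\Gamma$ fits off $gR$ is fitted outright. Since bans only shrink up-sets, condition (3) of Definition \ref{def:F} then follows from (2). Neither (1) nor (2) depends on $a$, so we win.

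We may therefore assume $\Gamma\cap\Theta_3=\varnothing$. If $M(\Gamma)$ is disconnected, then $\Gamma$ meets all blocks across some cut. By Lemma \ref{lem:random}(2) it meets every other frame of level $3$. So the sets $g\TT$ with $g\ne1$ play no further part.

From now on, mark the blocks of $\Theta_3$, the register blocks, and all blocks over $R_3$. Call a loose variable {\em idle} if it can affect $F$ only through the conditions \eqref{eq:fit} on lines other than heavy rows. An idle variable gives a win: mark its block and apply Lemma \ref{lem:clear} with $g=1$. In particular we win on finding a switch present while its reverse is unread.

\smallskip\noindent{\bf Step 2: removing condition (2).}
Read the variables of $T_3^0$ in the blocks not yet read. Suppose that one is present, and let $a$ be its reverse. Read the switches. If one is present we win. If none is, then no ban is in force, so (2) follows from (3). The rows over $R$ are ignored in $\TT$, so $a$ is idle.

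We may therefore assume that all these variables are absent. Each vertex $y$ has a code $W^j_y$ containing a translate of $\Theta_j$. If $M(\Gamma)$ is disconnected, Lemma \ref{lem:random}(1) and (4) give a row over $R_3$ with no empty block in which $\Gamma$ contains at least $\rho_jn/8-O(\rho_3n)>r_j$ variables of this code. So $\Gamma$ fits no vertex. Thus $F(\Gamma)=1$ exactly when $M(\Gamma)\in\K$ and $\Gamma\notin\TT$.

\smallskip\noindent{\bf Step 3: running the protocol.}
In round $j$, read the reverse of $k_j$. If it is present, the answer is open and $k_j$ is loose. If it is absent, read $k_j$. Should $k_j$ also be absent, the block is empty, and any unread variable of that row outside the register is idle. Otherwise the answer is accepted.

To record the answer $h_j$, read the tag $t_j^{1-h_j}$. If it is absent, read $t_j^{h_j}$; as before we win unless this is present. If $t_j^{1-h_j}$ is present, read all later switches. Either one of them is present, or $t_j^{h_j}$ is idle, and in both cases we win.

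So, unless we have won, the tags record the answers exactly, and the bans in force are those of the protocol. If a search aborts, its newest switch is idle. We may therefore assume that the protocol finishes.

\smallskip\noindent{\bf Step 4: the last questions.}
If a deletion $(y,\D)$ was left open, each vertex of $\beta\cup y$ has its own loose switch, and we are in one of the cases of Definition \ref{def:adm}. All other vertices, except $x$ in case (c), have empty up-sets.

In case (a), apply Lemma \ref{lem:clear} to one of these switches. Outcome (A) is a win. In outcome (B), since all switches have middle $v_0$ and lie over $R$, they no longer affect fitting off $R$. Read everything except these switches. If $M(\Gamma)$ is connected we win. Otherwise Theorem \ref{thm:codes} shows that $\Gamma$ fails to fit some vertex of $\beta\cup y$ off $R$, and $F$ does not depend on the switch of that vertex.

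In all other cases the remaining vertices form a clique $\alpha$. This is $\beta\cup y$ in case (b), it is $\beta\cup y\cup x$ in case (c), and it is the last vertex of Proposition \ref{prop:dismantle} if all deletions were accepted. For $i=2,1,0$, read the variables of the code $\bigcup_{z\in\alpha}W^i_z$ in unmarked blocks, stopping at the first one present. Then mark all blocks of that code and go to the next level.

Suppose that some variable is found present, and consider the last one. Its reverse is loose and lies in no code of $\alpha$ at that level or above. All conditions for fitting $\alpha$ off $R$ at lower levels are certain to hold. So we win.

Otherwise $\Gamma$ is certain to fit all of $\alpha$ off $R$, and $F$ depends only on $M(\Gamma)$ and the open switches. If all deletions were accepted, then $F$ is identically zero and we win. In cases (b) and (c), if $M(\Gamma)\notin\CC$, then $F$ is zero or ignores one of the switches. In case (c), $F$ is also zero for $M(\Gamma)\in\CC$, because $x$ is active there. So we win by reading everything except the switches.

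In case (b), $\CC$ is $e$-invariant, and for $M(\Gamma)\in\CC$ the function $F$ is the conjunction of the switches. Choose an unread variable $a$ over $e$ outside the register, and read everything except $a$ and the switches. This determines $M(\Gamma)$ up to the pair $e$, and hence decides whether $M(\Gamma)\in\CC$. If so, $F$ does not depend on $a$. If not, read $a$, after which $F$ ignores a switch.
\end{proof}

\section{The general main result}\label{sec:gen}

Theorem \ref{thm:main} passes to higher arities and to nearby numbers of points.

\begin{theorem}\label{thm:gen}
Let $p$ be a sufficiently large prime.
\begin{enumerate}
\item If $j\ge0$ and $j+3\le k\le p+j$, there is a nontrivial monotone property of $k$-ary relations on $p+j$ points which is not evasive.
\item For $1\le k\le p$, all nontrivial monotone properties of $k$-ary relations on $p$ points are evasive if and only if $k\le2$.
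\end{enumerate}
\end{theorem}
\begin{proof}
Given a $k$-ary relation $\Gamma$ and a $j$-tuple $x$ of distinct points, let $\Gamma_x$ consist of the triples $(u,v,w)$ such that some member of $\Gamma$ begins with $(x,u,v,w)$. This is a ternary relation on the remaining $p$ points. Require that $F(\Gamma_x)=1$ for every $x$. This property is invariant, monotone and nontrivial. Each $k$-tuple affects exactly one variable of one $\Gamma_x$. So running the decision tree for $F$ on each $\Gamma_x$ leaves some $k$-tuple unread. This proves (1).

For (2), the case $k=2$ is the theorem of Kahn, Saks and Sturtevant \cite{kss}. For $k=1$ the properties are threshold functions, which are evasive. The remaining cases follow from (1) with $j=0$.
\end{proof}

The proof shows where the two sides of this dichotomy separate. The points $\K\times S$, whose stabilizers are affine groups, are what make the homology free in Proposition \ref{prop:free}. Representing them requires an affine-invariant code. On pairs there is no nonempty one, because the affine group is doubly transitive, and this transitivity is the basis of the proof in \cite{kss}. On triples the ratio $(v-u)/(w-u)$ is invariant, and Lemma \ref{lem:affine} turns it into the required code.

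\end{document}
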